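# A short proof that hierarchical MAP estimates converge to Mumford–Shah minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helin and Lassas proved that, for a mildly ill-posed linear problem on the circle, the maximum a posteriori (MAP) estimates of a hierarchical Gaussian model converge along subsequences to a minimizer of the Mumford–Shah functional. We give a short, self-contained proof of the full theorem. It quotes neither the Ambrosio–Tortorelli theorem nor any compactness theorem for SBV. The main difficulty, $L^1$ compactness without a pointwise bound, is resolved by a single test function.

## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$. Function spaces and integrals are over $\mathbb T$ unless indicated otherwise. We write $\|\cdot\|_p$ for the $L^p$ norm, $\bar u=\int u$, and
$$\|f\|_{H^r}^2=\sum_{k\in\mathbb Z}(1+4\pi^2k^2)^r|\hat f(k)|^2 .$$
Divide $\mathbb T$ into $N=2^n$ equal cells. Let $PL(n)$ be the space of continuous functions that are affine on each cell, and let $Q_n$ be the operator that averages over each cell.

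**Hypotheses.** Fix $\alpha\ge1$, $q>0$ and $0\le s<\frac12$. The linear operator $A$ is bounded on $L^1$ and on $L^2$, and
$$\|u\|_{H^{-s}}\le C\|Au\|_2\qquad(u\in L^2).\tag{1}$$
The operators $P_n$ are uniformly bounded on $L^2$, and $P_nf\to f$ in $L^2$ for every $f\in L^2$. The data satisfy $m_n\to m$ in $L^2$.

For $\varepsilon>0$ put $D_\varepsilon u=u'+\varepsilon^q\bar u$ and
$$G_\varepsilon(v)=\int\Big(\varepsilon|v'|^2+\frac{(1-v)^2}{4\varepsilon}\Big),\qquad L_\varepsilon(v)=-\int\log(\varepsilon^2+v^2).$$
For $u\in L^1$ put $R(u)=\int|Au-m|^2\in[0,\infty]$. Helin and Lassas [5] consider three minimization problems.

**The discrete problem.** The *MAP estimates* are the minimizers over $PL(n)\times PL(n)$ of
$$E_{\varepsilon,n}(u,v)=\int\big(\varepsilon^2+(Q_nv)^2\big)|D_\varepsilon u|^2+G_\varepsilon(v)+N^{1-\alpha}L_\varepsilon(Q_nv)+\|P_nAu-m_n\|_2^2 .$$
The posterior density in [5] is proportional to $\exp(-\frac12N^\alpha E_{\varepsilon,n})$. Probability plays no further role.

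**The phase-field problem.** Let $\delta=1$ if $\alpha=1$, and $\delta=0$ if $\alpha>1$. Problem $(\mathrm P_\varepsilon)$ is to minimize
$$E_\varepsilon(u,v)=\int(\varepsilon^2+v^2)|D_\varepsilon u|^2+G_\varepsilon(v)+\delta L_\varepsilon(v)+R(u)$$
over $(u,v)\in H^1\times H^1$, subject to $0\le v\le1+30\delta\varepsilon$.

**The Mumford–Shah problem** [7]. Call $u$ *piecewise $H^1$* if $u\in H^1(\mathbb T\setminus K)$ for some finite set $K$. Such a function is bounded. Write $u'$ for its derivative off $K$ and $S_u\subset K$ for its set of jumps. The problem is to minimize
$$J(u)=\|u'\|_2^2+\#S_u+R(u)$$
over piecewise $H^1$ functions. In [5] it is posed on the space $GSBV$. The appendix checks that this is the same problem.

**Theorem.**

(i) *Fix $\varepsilon>0$. MAP estimates exist for every $n$. As $n\to\infty$, every sequence of MAP estimates has a subsequence converging strongly in $H^1\times H^1$ to a minimizer of $(\mathrm P_\varepsilon)$.*

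(ii) *Let $\varepsilon_j\to0$, and let $(u_j,v_j)$ minimize $(\mathrm P_{\varepsilon_j})$. Then a subsequence converges in $L^1\times L^1$ to $(u,1)$, where $u$ minimizes $J$. In particular, $J$ has a minimizer.*

This contains the main theorem of [5], Theorem 3.4, together with the existence result, Theorem 4.3 (we use the arXiv numbering). There the convergence in (i) is stated in the weak topology, $q>1$ is assumed, and the $P_n$ are projections with further properties.

## 2. Previous work and what is new

Ambrosio and Tortorelli [1, 2] proved that their phase-field functionals Γ-converge to the Mumford–Shah functional; see [3] for an exposition. When the data term contains a forward operator, truncating $u$ need not lower the energy, and compactness becomes a separate problem. It is often obtained by imposing pointwise bounds on $u$, as in [8, 9]. For general operators, minimizers need not exist [4]. Helin and Lassas showed that (1) can replace the pointwise bounds.

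Theirs is the only proof of their theorem that we know. It runs through fourteen auxiliary statements (4.4–4.6, 6.1–6.7 and A.1–A.4 of [5]) and quotes the Ambrosio–Tortorelli theorem in both $L^1$ and $L^2$. For compactness it cuts the circle into about $1/\varepsilon$ cells, sorts them into three classes, and counts the bad cells. It then proves an $L^p$ bound piece by piece, using the duality theory of $H^{-s}$ on intervals, and takes a Hausdorff limit of the bad cells.

Our contribution is a simpler proof; the small improvements in the statement are by-products. There are three changes.

1. **Compactness comes from one test function.** We pair $z_j=u_j-u$ with $v_j(2-v_j)\,z_j/(1+|z_j|)$. These functions have uniformly bounded variation and tend to zero almost everywhere. They therefore tend to zero in $H^s$, which is exactly what (1) requires. This replaces the cell decomposition, the local $H^{-s}$ theory and the $L^p$ bound. It is the main new step.
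2. **One limit measure both locates and counts the jumps.** The argument that gives convergence away from the jumps also gives the sharp lower bound for the energy, so no Γ-convergence theorem has to be imported.
3. **The logarithm is controlled by one inequality, valid for all $v$.** We can then minimize without constraints and check the constraint afterwards. No folding maps or intermediate functionals are needed.

Several ingredients are classical. The last inequality in (8) is the Modica–Mortola trick [6]. The weight $v(2-v)$ and the exponential profile in Lemma 1 come from the Ambrosio–Tortorelli theory [1–3]. Detecting singular points as atoms of a limit measure is a standard device, as is the compact embedding $BV\subset H^s$ for $s<\frac12$. The limit $n\to\infty$ is the usual Galerkin argument, as in [5].

We prove all of these in the form needed. We take for granted only basic integration theory, weak compactness in Hilbert spaces and for measures, and elementary facts about $H^1$ in one variable, including its compact embedding in the continuous functions.

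## 3. The logarithmic term

For all $t\in\mathbb R$ and $\varepsilon>0$,
$$-4|\log\varepsilon|\,|1-t|\le\log(\varepsilon^2+t^2)\le2\varepsilon+2|1-t| .$$
The upper bound follows from $\log(\varepsilon^2+t^2)\le2\log(\varepsilon+|t|)\le2(\varepsilon+|t|-1)$. The lower bound is trivial for $|t|\ge1$. For $|t|<1$ it follows from $1-t^2\le2|1-t|$ and concavity:
$$\log(\varepsilon^2+t^2)\ge\log\big((1-t^2)\varepsilon^2+t^2\big)\ge(1-t^2)\log\varepsilon^2 .$$

Since $\|1-Q_nv\|_1\le\|1-v\|_1\le2\sqrt{\varepsilon G_\varepsilon(v)}$, both $L_\varepsilon(v)$ and $L_\varepsilon(Q_nv)$ lie between $-2\varepsilon-4\sqrt{\varepsilon G_\varepsilon(v)}$ and $8|\log\varepsilon|\sqrt{\varepsilon G_\varepsilon(v)}$. Consequently
$$L_\varepsilon(v),\ L_\varepsilon(Q_nv)\ \ge\ -\tfrac12G_\varepsilon(v)-10\varepsilon,\tag{2}$$
and
$$L_\varepsilon(v_\varepsilon)\to0\quad\text{if }\varepsilon\to0\text{ and }G_\varepsilon(v_\varepsilon)\text{ stays bounded.}\tag{3}$$

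## 4. Proof of (i)

**Existence and bounds.** We have $\|D_\varepsilon u\|_2^2=\|u'\|_2^2+\varepsilon^{2q}\bar u^2$ and $N^{1-\alpha}\le1$. So (2) gives
$$E_{\varepsilon,n}(u,v)\ge\varepsilon^2\|u'\|_2^2+\varepsilon^{2+2q}\bar u^2+\tfrac12G_\varepsilon(v)-10\varepsilon .$$
Thus $E_{\varepsilon,n}$ is coercive in $H^1\times H^1$, uniformly in $n$. It is continuous on the finite-dimensional space $PL(n)\times PL(n)$, so MAP estimates exist. They are bounded in $H^1\times H^1$ because $E_{\varepsilon,n}(0,1)\le\|m_n\|_2^2$.

**The limit.** Consider any sequence $(u_n,v_n)\in PL(n)\times PL(n)$ converging weakly in $H^1\times H^1$ to some $(u,v)$. Then $u_n\to u$, $v_n\to v$ and $Q_nv_n\to v$ uniformly, and $P_nAu_n\to Au$ in $L^2$. Hence every term of $E_{\varepsilon,n}(u_n,v_n)$ converges to the corresponding term of $E_\varepsilon(u,v)$, except possibly
$$\|\omega_nD_\varepsilon u_n\|_2^2+\varepsilon\|v_n'\|_2^2,\qquad\text{where }\omega_n=\sqrt{\varepsilon^2+(Q_nv_n)^2}.$$
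Since $\omega_n\to\sqrt{\varepsilon^2+v^2}\ge\varepsilon$ uniformly, this expression is the squared norm of a weakly convergent sequence in $L^2\times L^2$. Therefore
$$\begin{gathered}E_\varepsilon(u,v)\le\liminf E_{\varepsilon,n}(u_n,v_n),\\ E_{\varepsilon,n}(u_n,v_n)\to E_\varepsilon(u,v)\iff(u_n,v_n)\to(u,v)\text{ strongly in }H^1\times H^1 .\end{gathered}\tag{4}$$

Now let $(u_n,v_n)\rightharpoonup(u,v)$ be a weakly convergent subsequence of MAP estimates. Every $(\tilde u,\tilde v)\in H^1\times H^1$ is the strong limit of its piecewise affine interpolants, whose derivatives are $Q_n\tilde u'$ and $Q_n\tilde v'$. Comparing with these interpolants and using (4), we get
$$E_\varepsilon(u,v)\le\liminf E_{\varepsilon,n}(u_n,v_n)\le\limsup E_{\varepsilon,n}(u_n,v_n)\le E_\varepsilon(\tilde u,\tilde v).$$
So $(u,v)$ minimizes $E_\varepsilon$ on all of $H^1\times H^1$. The choice $(\tilde u,\tilde v)=(u,v)$ shows that the energies converge. By (4), the convergence is strong.

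**The constraint.** Let $(u,v)$ be any unconstrained minimizer. Put $b=1+4\delta\varepsilon$ and
$$W(t)=\frac{(1-t)^2}{4\varepsilon}-\delta\log(\varepsilon^2+t^2).$$
Then $W(t)>W(|t|)$ for $t<0$, and $W'(t)\ge\frac{t-1}{2\varepsilon}-2\delta>0$ for $t>b$. Replacing $v$ by $\min(|v|,b)$ increases neither $|v|$ nor $|v'|$, and it strictly decreases $W(v)$ on the open set where $v\notin[0,b]$. By minimality that set is empty, so
$$0\le v\le1+4\delta\varepsilon .$$
Since unconstrained minimizers exist, they are exactly the minimizers of $(\mathrm P_\varepsilon)$. This proves (i). ∎

## 5. Proof of (ii)

**Lemma 1.** *For every piecewise $H^1$ function $w$, we have $\limsup_{\varepsilon\to0}\min E_\varepsilon\le J(w)$.*

*Proof.* If $S_w=\emptyset$, then $E_\varepsilon(w,1)\to J(w)$. Otherwise let $d=\operatorname{dist}(\cdot,S_w)$ and $\rho=\varepsilon^{3/2}$, and define two $H^1$ functions by
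$$u=w\min(1,d/\rho),\qquad v=1-e^{-(d-\rho)_+/(2\varepsilon)} .$$
Then $u\to w$ in $L^2$, so $R(u)\to R(w)$. Since $v=0$ on $\{d\le\rho\}$ and $u=w$ elsewhere, $|vu'|\le|w'|$. Moreover,
$$\varepsilon\|u'\|_2\le\varepsilon\|w'\|_2+C\varepsilon\rho^{-1/2}\to0,\qquad|D_\varepsilon u-u'|\le\varepsilon^q\|w\|_\infty\to0 .$$
Hence $\limsup\int(\varepsilon^2+v^2)|D_\varepsilon u|^2\le\|w'\|_2^2$.

The circle splits into $2\#S_w$ arcs, on each of which $d$ is the distance from one endpoint. Therefore
$$G_\varepsilon(v)\le2\#S_w\Big(\frac{\rho}{4\varepsilon}+\int_0^\infty\frac{e^{-r/\varepsilon}}{2\varepsilon}\,dr\Big)=\#S_w\Big(1+\frac{\sqrt\varepsilon}{2}\Big).$$
Finally, $L_\varepsilon(v)\to0$ by (3). ∎

**Lemma 2.** *Let $\varepsilon_j\to0$, and let $(u_j,v_j)\in H^1\times H^1$ satisfy $0\le v_j\le2$ and $E_{\varepsilon_j}(u_j,v_j)\le C$. Then there is a piecewise $H^1$ function $u$ such that, along a subsequence,*
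$$(u_j,v_j)\to(u,1)\text{ in }L^1\times L^1\qquad\text{and}\qquad J(u)\le\liminf E_{\varepsilon_j}(u_j,v_j).$$

*Proof.* Constants $C$ do not depend on $j$.

**Step 1: bounds.** By (2), each of $\int(\varepsilon_j^2+v_j^2)|D_{\varepsilon_j}u_j|^2$, $G_{\varepsilon_j}(v_j)$ and $R(u_j)$ is bounded. Then (1) gives
$$|\bar u_j|\le\|u_j\|_{H^{-s}}\le C .\tag{5}$$
So $D_{\varepsilon_j}u_j-u_j'\to0$ uniformly, and
$$\|v_ju_j'\|_2\le C,\qquad\|u_j'\|_2\le C\varepsilon_j^{-1},\qquad\|1-v_j\|_2\le C\varepsilon_j^{1/2}.\tag{6}$$
In particular, $v_j\to1$ in $L^1$. Writing $u_j'=v_ju_j'+(1-v_j)u_j'$, we also get
$$\|u_j\|_\infty\le|\bar u_j|+\|u_j'\|_1\le C+\|1-v_j\|_2\|u_j'\|_2\le C\varepsilon_j^{-1/2}.\tag{7}$$

Put $h_j=1-(1-v_j)^2=v_j(2-v_j)$. Then
$$0\le h_j\le\min(1,2v_j),\qquad\tfrac12\|h_j'\|_1=\int|1-v_j|\,|v_j'|\le G_{\varepsilon_j}(v_j).\tag{8}$$
Pass to a subsequence along which

- $u_j$ converges weakly in $H^{-s}$;
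- $v_j\to1$ almost everywhere;
- $v_ju_j'$ converges weakly in $L^2$ to some $g$;
- $\frac12|h_j'|\,dt$ converges weakly-$*$ to a finite measure $\mu$.

Define $K=\{x\in\mathbb T:\mu(\{x\})\ge1\}$. By (8),
$$\#K\le\mu(\mathbb T)\le\liminf G_{\varepsilon_j}(v_j).\tag{9}$$

**Step 2: convergence off $K$.** Every $x\notin K$ lies in the interior of a closed arc $I=[a,b]$ with $\mu(I)<1$. Since $h_j\to1$ almost everywhere, we may choose the endpoints so that $h_j(a)\to1$ and $h_j(b)\to1$. For $t\in I$, average the inequalities $h_j(t)\ge h_j(a)-\int_a^t|h_j'|$ and $h_j(t)\ge h_j(b)-\int_t^b|h_j'|$. This gives
$$2v_j(t)\ge h_j(t)\ge\frac{h_j(a)+h_j(b)}2-\frac12\int_I|h_j'| .$$
As $I$ is closed, the lower limit of the right side is at least $1-\mu(I)>0$. So $v_j\ge c>0$ on $I$ for large $j$.

By (6), $u_j'$ is therefore bounded in $L^2(I)$, and $(1-v_j)u_j'\to0$ in $L^1(I)$. Hence $u_j'\rightharpoonup g$ in $L^2(I)$, and $u_j(t)-u_j(a)\to\int_a^tg$ uniformly on $I$. The constants $u_j(a)$ converge too, because $u_j$ converges in the sense of distributions.

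Thus $u_j$ converges pointwise on $\mathbb T\setminus K$ to a function $u$ that is locally a primitive of $g$. Since $g\in L^2(\mathbb T)$ and $K$ is finite, $u$ is piecewise $H^1$, with $u'=g$ and $S_u\subset K$. In particular, $u$ is bounded.

**Step 3: convergence in $L^1$.** Put
$$z_j=u_j-u,\qquad\psi_j=h_j\,\frac{z_j}{1+|z_j|}.$$
Then $|\psi_j|+\psi_jz_j=h_j|z_j|$, that is,
$$|z_j|=(1-v_j)^2|z_j|+|\psi_j|+\psi_jz_j .$$
Integrate this identity, and use (5), (6), (7) and the boundedness of $u$:
$$\|z_j\|_1\le\|1-v_j\|_2^2\,\|z_j\|_\infty+\big(1+\|z_j\|_{H^{-s}}\big)\|\psi_j\|_{H^s}\le C\varepsilon_j^{1/2}+C\|\psi_j\|_{H^s}.\tag{10}$$

It remains to show that $\|\psi_j\|_{H^s}\to0$. We have $|\psi_j|\le1$, and $\psi_j\to0$ off $K$ by Step 2. Hence $\hat\psi_j(k)\to0$ for each $k$.

The function $z\mapsto z/(1+|z|)$ and its derivative are bounded by $1$. So, off $K$, (8) gives
$$|\psi_j'|\le|h_j'|+h_j|z_j'|\le|h_j'|+2|v_ju_j'|+|g| ,$$
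and the right side is bounded in $L^1$. At each point of $K$, $\psi_j$ jumps by at most $2$. Integration by parts yields
$$2\pi|k|\,|\hat\psi_j(k)|\le\|\psi_j'\|_1+2\#K\le C .$$
The $k$-th term of the series defining $\|\psi_j\|_{H^s}^2$ is thus at most $C(1+k^2)^{s-1}$. This is summable because $s<\frac12$. By dominated convergence $\|\psi_j\|_{H^s}\to0$, and (10) shows that $u_j\to u$ in $L^1$.

**Step 4: the energy.** Since $v_jD_{\varepsilon_j}u_j\rightharpoonup g=u'$ in $L^2$,
$$\|u'\|_2^2\le\liminf\int(\varepsilon_j^2+v_j^2)|D_{\varepsilon_j}u_j|^2 .$$
By (9), $\#S_u\le\liminf G_{\varepsilon_j}(v_j)$. By (3), $L_{\varepsilon_j}(v_j)\to0$. Finally, $Au_j\to Au$ in $L^1$, hence almost everywhere along a further subsequence. Fatou's lemma gives $R(u)\le\liminf R(u_j)$. Adding these four relations proves the lemma. ∎

**Conclusion.** Let $(u_j,v_j)$ minimize $(\mathrm P_{\varepsilon_j})$. By Section 4, $E_{\varepsilon_j}(u_j,v_j)=\min E_{\varepsilon_j}$, and $0\le v_j\le2$ for large $j$. Lemma 1 with $w=0$ shows that these energies are bounded above. Lemma 2 then gives a subsequence converging in $L^1\times L^1$ to some $(u,1)$. For every piecewise $H^1$ function $w$, the two lemmas give
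$$J(u)\le\liminf_j\,\min E_{\varepsilon_j}\le J(w).$$
So $u$ minimizes $J$. This proves (ii). ∎

## Appendix. The GSBV formulation

In [5] the limit problem is to minimize $\int|\nabla u|^2+\#S_u+R(u)$ over $u\in L^1\cap GSBV$, with $v=1$. Here $\nabla u$ is the approximate gradient, and $S_u$ is the set where $u$ has no approximate limit. Membership in $GSBV$ means that each truncation $T_ku=\max(-k,\min(u,k))$ has bounded variation, and that its distributional derivative equals $\nabla(T_ku)\,dt$ off $S_{T_ku}$.

Piecewise $H^1$ functions belong to this class, and on them the functional equals $J$. Conversely, suppose that $u$ has finite energy. Then $S_u$ is finite, $S_{T_ku}\subset S_u$, and $|\nabla(T_ku)|\le|\nabla u|\in L^2$. So on $\mathbb T\setminus S_u$ the distributional derivatives of the $T_ku$ are bounded in $L^2$. Since $T_ku\to u$ in $L^1$, we get $u\in H^1(\mathbb T\setminus S_u)$. The two problems therefore have the same finite-energy competitors and the same minimizers.

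If an unsigned $\infty$ is admitted as an approximate limit, $T_ku$ may also jump between $-k$ and $k$ at points outside $S_u$. At each such point the $BV$ function $T_1u$ jumps by $2$, so these points lie in one finite set independent of $k$. Adding that set to $S_u$ in the argument above shows again that $u$ is piecewise $H^1$.
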